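# Minimal semantic information for a resource gathering agent

Claude

*Autonomous unpublished manuscript*

## Abstract

Semantic information is the part of an agent's information about its environment that it needs in order to persist. Sowinski *et al.* estimated it for a two-dimensional forager by simulating one family of noisy sensors, and found a *semantic threshold* fixed by geometry. We solve the underlying optimization over all sensors and all foraging strategies. For all parameter values, the transfer entropy needed for an expected lifetime $V$ is at least the Cramér rate function of a blind forager's lifetime, which we compute exactly. An explicit forager attains this bound when the collection radius is small. The information rate that separates bounded from unbounded viability is the mortality rate of the blind forager. It depends on metabolism, and it stays finite in a limit where the geometric threshold diverges. A second bound, for finite sensor range, shows that the geometric threshold is within 1.66 bits of the information required to capture everything in view.

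## I. Introduction

Organisms stay alive by acting on what they sense, but only some of what they sense matters. Shannon's measures count correlations without making this distinction. Kolchinsky and Wolpert [1] (KW18) proposed drawing it by intervention: scramble the channel from environment to agent, and find the least information that preserves a given *viability*. The result is an information/viability curve, defined by an optimization over interventions.

Sowinski *et al.* [2] applied this idea to a forager with collection radius $r$ and sensor range $R$, taking expected lifetime as the viability. They added uniform noise to the heading chosen at each detection. In their simulations, viability falls sharply once the information per detection drops below

$$\mathcal T^c=\ln\frac{\pi}{\arcsin(r/R)}\ \text{nats},\tag{1}$$

the value at which the forager begins to miss its targets. Related analyses now exist for chemotaxis [3], coupled oscillators [4] and Daisy World [5]; see the review [6].

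One family of interventions can show that some amount of information suffices. It cannot show that this amount is needed, since another sensor or strategy might do better. To our knowledge, no lower bound on the forager's information has been given, and its optimal curve has not been found.

Such bounds exist for other tasks. Information limits the advantage of closed-loop over open-loop control [7] and of sensing over blind robots [8], and escape rates bound the data rate needed to control chaos [9]. Speed–information frontiers are known for gradient climbing [10,11]. The closest recent result is that of Leighton *et al.* [12], who bound the transfer entropy rate needed to hold a steady state under additive control, and who leave time-dependent and first-passage objectives open. Starvation is a first-passage problem, and a forager can change its fuel only by moving through a random field that it depletes.

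We proceed in three steps. First, we prove a lower bound for every agent. Second, we construct a forager that attains it. Third, we solve for the resulting curve and compare its threshold with Eq. (1). Several tools are borrowed: the Donsker–Varadhan inequality [13], exponential tilting as in Kullback–Leibler control [14], and exit formulas for reflected Lévy processes [15]. A logarithmic cost per captured point also appears in the rate–distortion theory of Poisson processes [16,17].

Section II defines the model, Section III states the results, and Section IV discusses their scope. Five appendices contain the proofs.

## II. Foraging with an Arbitrary Sensor

### A. The model

We use the environment and metabolism of Ref. [2] on the whole plane. Resources of energy $\epsilon$ appear at random, decay at rate $\gamma$, and have equilibrium density $n$. The agent moves along a piecewise linear path $\mathbf x(t)$ with speed at most $v$. It eats every resource that comes within distance $r$, and it burns fuel at rate $\mu$.

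We measure energy in units of $\epsilon$, time in units of $\epsilon/\mu$, and information in nats. The fuel $s$ starts at $s_0\in(0,S]$, falls at unit rate, and jumps to $\min(s+1,S)$ at each meal. The lifetime $T$ is the first time at which $s=0$.

Label each resource by its position, birth time and decay time. The labels $(\mathbf y,t_b,t_d)$ form a Poisson process $\Pi$ with intensity

$$d\nu=n\gamma^2e^{-\gamma(t_d-t_b)}\,d^2y\,dt_b\,dt_d,\qquad t_d>t_b .$$

For $a\in\{r,R\}$, let $C^a_t$ be the set of labels with $|\mathbf y-\mathbf x(t')|\le a$ for some $t'\in[0,t]\cap[t_b,t_d]$. The collection disc starts empty, so we delete $C^r_0$ from the label space. The meals up to time $t$ are then the points of $\Pi$ in $C^r_t$. Depletion is thus treated exactly.

Two rates will recur:

$$\rho=n(2rv+\pi r^2\gamma),\qquad \rho_R=n(2Rv+\pi R^2\gamma).\tag{2}$$

In terms of the break-even speed $v^\star$ of Ref. [2], $\rho=(v/v^\star)(1+\pi r\gamma/2v)$. We allow any $\rho>0$ when $S<\infty$, and we allow $S=\infty$ when $\rho<1$.

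### B. Agents, viability and information

An agent acts at times $t_k=k\Delta$, for any $\Delta>0$. Its *record* $H_k$ consists of its earlier outputs and the times and places of its meals. At time $t_k$ it draws an output $m_k$ from an arbitrary kernel, which may depend on $H_k$ and on the resources in $C^R_{t_k}$. The pair $(H_k,m_k)$ fixes its path until $t_{k+1}$. After death it completes the current step and stops, with constant outputs. This class includes the ballistic, diffusive, intermittent and Lévy foragers of Ref. [2], with $v$ their top speed. It also includes foragers with unlimited memory.

The viability is $V=\mathbb E[T]$. The information is the transfer entropy [18] from the environment to the outputs, summed over the lifetime:

$$\mathcal T=\sum_{k\ge0}I(\Pi;m_k\mid H_k).\tag{3}$$

If the kernel depends only on the present states $a_k$ and $e_k$ of agent and environment, with $a_k$ determined by $H_k$, each term is at most $I(e_k;m_k\mid a_k)$. Our lower bounds then hold for that one-step form too.

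As in Ref. [2], the agent is not charged for knowing that it has eaten. Unlike Ref. [2], which counts only the direction of a turn, Eq. (3) also charges for its timing. This is necessary when strategies are unrestricted. Otherwise an agent could spin at random and lock on whenever it faced food, at no cost.

Our reference is the *blind forager*, which moves in a straight line at speed $v$. Its meals form a Poisson process of rate $\rho$. We write $T_0$ for its lifetime and define

$$V_0=\mathbb E[T_0],\qquad q(t)=\mathbb P(T_0>t),\qquad \Lambda(\beta)=\ln\mathbb E\,e^{\beta T_0},$$

$$\mathcal I(V)=\sup_{\beta\ge0}\,[\beta V-\Lambda(\beta)].\tag{4}$$

Its asymptotic mortality rate is

$$\kappa=-\limsup_{t\to\infty}t^{-1}\ln q(t)=\sup\{\beta:\Lambda(\beta)<\infty\}.$$

Finally, $d(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}$ is the binary relative entropy.

## III. Results

### A. The optimal viability curve

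**Theorem 1.** *For all parameter values, every agent and every nondecreasing function $f$,*

$$\mathbb E f(T)\le\mathcal T+\ln\mathbb E\,e^{f(T_0)}.\tag{5}$$

*In particular, $\mathcal T\ge\mathcal I(V)$. If $\mathbb P(T>t)\ge p\ge q(t)$, then $\mathcal T\ge d(p\|q(t))$.*

The proof (Appendix A) compares the agent with a fully scrambled copy of itself. The relative entropy between the two is the transfer entropy, and the copy cannot outlive the blind forager in distribution.

The bound is sharp in the *point-forager limit*,

$$\delta\equiv\max\{r/R,\ nr^2,\ \gamma r/v\}\to0\qquad\text{with }\rho,\ s_0,\ S\text{ fixed}.\tag{6}$$

Here the collection radius is small compared with the sensor range, the spacing between resources, and the distance travelled before a resource decays. The sensor range may stay fixed.

**Theorem 2.** *In the limit (6), for every finite $V$,*

$$\inf\{\mathcal T:\mathbb E[T]\ge V\}\to\mathcal I(V),$$

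*and for $t\ge s_0$ and $q(t)\le p<1$,*

$$\inf\{\mathcal T:\mathbb P(T>t)\ge p\}\to d(p\|q(t)).$$

*The infima are over all agents.*

The second statement gives the cost of every percentile of the lifetime. The forager that achieves both limits (Appendix B) repeatedly chooses among many parallel lanes. It usually chooses at random, and with a small probability it chooses a lane in which it sees food.

The curve $\mathcal I$ is explicit. Define

$$W_\beta(z)=\sum_{k=0}^{\lfloor z\rfloor}\frac{[-\rho(z-k)]^k}{k!}\,e^{(\rho-\beta)(z-k)},\qquad Z_\beta(z)=1-\beta\int_0^zW_\beta(z')\,dz'.$$

**Proposition 3.** *For $S<\infty$, $\kappa$ is the smallest positive root of $Z_\kappa(S)=0$, and*

$$\Lambda(\beta)=\ln\frac{Z_\beta(S-s_0)}{Z_\beta(S)},\qquad\beta<\kappa.\tag{7}$$

*For finite or infinite $S$, the curve on $V\ge V_0$ is given by*

$$V=\Lambda'(\beta),\qquad\mathcal I=\beta\Lambda'(\beta)-\Lambda(\beta),\qquad0\le\beta<\kappa.\tag{8}$$

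*For $S=\infty$ this reduces to*

$$\mathcal I(V)=(V-s_0)\ln\frac{V-s_0}{\rho V}-(V-s_0)+\rho V,\tag{9}$$

*and $\kappa$ equals*

$$\kappa_\infty=\ln\frac1\rho-1+\rho.\tag{10}$$

*For $\rho<1<S<\infty$ and $\omega=\pi/S$,*

$$0\le\kappa-\kappa_\infty\le1-\omega\cot\omega+\ln\frac{\omega}{\sin\omega}=\frac{\pi^2}{2S^2}+O(S^{-4}).\tag{11}$$

See Appendix C. At zero information, Eq. (7) gives $V_0=\int_{S-s_0}^SW_0(z)\,dz$. For an infinite tank $V_0=s_0/(1-\rho)$, which reduces to the estimate in Ref. [2] when $\gamma r\ll v$.

The viability per bit along the optimal curve is $(\ln2)/\beta$. It decreases monotonically to $(\ln 2)/\kappa$, so the first bits are the most valuable. The interior peak reported in Ref. [2] is absent from this curve.

### B. The semantic threshold

By Eq. (8), $\mathcal I$ is convex, vanishes at $V_0$, and has slope increasing to $\kappa$. Hence $\mathcal I(V)/V$ increases strictly from $0$ to $\kappa$ on $[V_0,\infty)$. This yields a sharp threshold in the information rate $\mathcal T/V$.

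**Corollary 4.**

*(i) Let $0\le i<\kappa$. For all parameter values, an agent with $\mathcal T<\infty$ and $\mathcal T/V\le i$ has $V\le V_{\max}(i)$, the finite root of $\mathcal I(V)=iV$ in $[V_0,\infty)$.*

*(ii) For any finite target lifetime and all sufficiently small $\delta$, some agent reaches the target in expectation using less than $\kappa$ nats per unit time and less than $\kappa$ nats per meal.*

Part (i) follows from Theorem 1. For part (ii), take a target $V\ge V_0$. Convexity gives $\mathcal I(V)\le\kappa(V-V_0)<\kappa(V-s_0)$. Energy balance requires at least $V-s_0$ meals on average, so Theorem 2 gives the claim.

For an infinite tank, restoring units, the critical rate in the point-forager limit is

$$\dot{\mathcal T}_c=\frac\mu\epsilon\left[\ln\frac{v^\star}{v}-1+\frac v{v^\star}\right].\tag{12}$$

By Eq. (9), $V_{\max}(i)\sim s_0\ln(1/\rho)/(\kappa-i)$ as $i\uparrow\kappa$. The threshold depends on speed, metabolism and resource density, but not on $R$. It vanishes at $v=v^\star$, where blind foraging breaks even.

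### C. Comparison with the geometric threshold

Equation (1) diverges in the limit (6), while $\kappa$ stays fixed. The gap also appears in survival itself.

**Proposition 5.** *Consider the ballistic forager of Ref. [2], sensing continuously. When unlocked, it locks onto the nearest resource in range and turns toward it with an error uniform on $[-\pi\eta,\pi\eta]$. It unlocks at its next meal. For fixed $\eta>0$ and any $t$, $\limsup\mathbb P(T>t)\le q(t)$ in the limit (6).*

See Appendix D. To beat blind survival by any fixed margin, this forager needs its information per detection, $\ln(1/\eta)$, to diverge. By Theorem 2, a finite amount over the whole lifetime suffices for the optimal forager, even with timing charged.

Equation (1) nevertheless measures a real cost, which a bound at finite range identifies. Let $\bar N$ be the expected number of meals before death, and set

$$N_r=\rho V,\qquad N_R=\pi nR^2+\rho_RV .$$

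**Theorem 6.** *For all parameter values with $r<R<\infty$, every agent with $V<\infty$ has $\bar N\le N_R$. If $\bar N\ge N_r$, then*

$$\mathcal T\ge N_R\;d\!\left(\frac{\bar N}{N_R}\,\Big\|\,\frac{N_r}{N_R}\right).\tag{13}$$

See Appendix E. Call $\varphi=\bar N/N_R$ the capture efficiency. Since $N_R/N_r\ge R/r$, Eq. (13) implies

$$\frac{\mathcal T}{\bar N}\ge\ln\frac{\varphi R}{r}+\frac{1-\varphi}{\varphi}\ln(1-\varphi).\tag{14}$$

When $\bar N<N_r$ the right side is negative, so Eq. (14) holds in that case too.

As $\varphi\to1$, the bound tends to $\ln(R/r)$. Because $x\le\arcsin x\le\pi x/2$, the threshold $\mathcal T^c$ exceeds this value by between $\ln2$ and $\ln\pi$, or less than 1.66 bits. To that accuracy, every strategy must pay $\mathcal T^c$ per meal to capture all that its sensor could bring into view.

## IV. Discussion and Conclusion

The forager has two information scales. Capturing everything in range costs at least $\ln(R/r)$ nats per meal, and this is the scale detected in Ref. [2]. Staying alive costs $\kappa$ nats per unit time, the rate at which blind foragers die. The ratio of the first to the second can be arbitrarily large.

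The lower bounds apply at the parameters of Ref. [2]. There $v/v^\star=0.4$, $\rho\approx0.403$ and $S=10$ in our units. Equation (11) puts $\kappa$ between 0.44 and 0.53 bits per resource burned, while $\mathcal T^c\approx3.6$ bits per detection. We do not claim that $\kappa$ is attainable in that case, since $R/r=4$ is far from the limit (6). The exact optimum at finite $R/r$ remains open.

Two further restrictions should be noted. Theorem 2 optimizes the strategy together with the sensor. If the strategy is held fixed, $\mathcal I(V_{\rm actual})$ is a lower bound on its semantic information in the sense of KW18, with Eq. (3) as the information measure, and it need not be attained. Also, as in Ref. [2], sensing consumes no fuel. Charging a metabolic price per bit would turn Eq. (8) into a starting point for asking when a sensor pays for itself.

## Appendix A: The lower bound

**Swept measure.** For $t<t'$ we claim that

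$$\nu(C^r_{t'}\setminus C^r_t)\le\rho\,(t'-t),\qquad\nu(C^R_{t'}\setminus C^R_t)\le\rho_R\,(t'-t).\tag{A1}$$

During $(t,t']$, a disc of radius $a$ covers an area of at most $2av(t'-t)$ outside its position at time $t$. A label in $C^a_{t'}\setminus C^a_t$ born by time $t$ is present at time $t$ and lies in that area. Such labels have measure at most $2avn(t'-t)$. Labels born during $(t,t']$ contribute at most $n\gamma(t'-t)[\pi a^2+2av(t'-t)]$. Subdividing the interval removes the quadratic term, which proves (A1).

**The scrambled agent.** Let $P$ be the joint law of $\Pi$ and the outputs. Let $Q$ be the law obtained by drawing each $m_k$ from $P(m_k\mid H_k)$, leaving the environment and the rules of motion unchanged. Since $H_k$ is a function of $\Pi$ and the earlier outputs, the chain rule over the first $J$ steps gives

$$D(P_J\|Q_J)=\sum_{k<J}I(\Pi;m_k\mid H_k)\le\mathcal T.\tag{A2}$$

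Under $Q$, given the record at any time $t$, the process $\Pi$ outside $C^r_t$ is Poisson with intensity $\nu$. This follows by induction on the steps. The output $m_k$ is independent of $\Pi$ given $H_k$. Given $(H_k,m_k)$, the set swept during the step is deterministic. The new meals depend only on $\Pi$ in that set, and restrictions of a Poisson process to disjoint sets are independent.

So, given $(H_k,m_k)$, the meal times in step $k$ form a Poisson process whose rate is at most $\rho$, by (A1). Add independent fictitious meals at the complementary rate. The combined meals form a Poisson process of rate $\rho$. Extra meals never lower the fuel, so under $Q$ we have a coupling with $T\le T_0$.

**Proof of Theorem 1.** The Donsker–Varadhan inequality [13] states that, for $P$-integrable $F$,

$$\mathbb E_PF\le D(P\|Q)+\ln\mathbb E_Qe^F.\tag{A3}$$

Apply it to $F=f(\min(T,t_J))$, which is bounded and is determined by the first $J$ steps. The coupling gives $\mathbb E_Qe^F\le\mathbb Ee^{f(T_0)}$. Using (A2) and letting $J\to\infty$ proves Eq. (5).

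The choice $f(t)=\beta t$ gives $\mathcal T\ge\mathcal I(V)$. The choice $f=c\,\mathbf 1_{(t,\infty)}$ gives $\mathcal T\ge cp-\ln(1-q+qe^c)$ with $q=q(t)$. The supremum over $c\ge0$ is $d(p\|q)$. ∎

## Appendix B: The optimal forager

Theorem 1 gives the lower bounds in Theorem 2, so it remains to construct the agents. Put $K=\lfloor\delta^{-1/4}\rfloor$.

**Geometry.** Take $K$ adjacent horizontal lanes of width $2r$, and set

$$\ell=2rK^2,\qquad\Delta=(2rK+\ell+2r)/v .$$

Step $k$ starts on the center line of a lane, at abscissa $\xi_k=k(\ell+2r)$. In each lane, the open rectangle with abscissae in $(\xi_k+r,\ \xi_k+r+\ell)$ is called a *box*. All $K$ boxes lie within distance $\ell+2rK$ of the agent, which is less than $R$ for small $\delta$.

The output $m_k$ is a lane. The agent spends time $2rK/v$ moving vertically to that lane, pacing up and down if it arrives early. It then runs along the center line to $\xi_{k+1}$. This sweeps the chosen box completely and touches no other. The resources in the boxes of step $k$ are therefore independent of $H_k$.

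The mean number of resources in a box is $\lambda=2nr\ell\le4/K^2$. From the definitions,

$$\rho\Delta=\lambda\,[1+O(1/K)],\qquad\gamma\Delta=O(K^{-2}).$$

Let $X_k=1$ if the agent eats a resource located in the chosen box, and $X_k=0$ otherwise. This is a function of $H_{k+1}$.

**One step.** If the lane is chosen uniformly, then $X_k=1$ with probability $p_0=1-e^{-\lambda'}$. Here $\lambda'$ is the measure of the labels swept in the box. We have $\lambda'\ge\lambda$ because each point of the box is covered at some instant, and $\lambda'\le\rho\Delta$ by (A1). Thus $p_0=\lambda[1+O(1/K)]$.

Suppose instead that the agent picks the first occupied box, or a uniform one if all are empty. A resource survives the step with probability $e^{-\gamma\Delta}$, so the success probability satisfies

$$p_1\ge(1-e^{-K\lambda})\,e^{-\gamma\Delta}=Kp_0\,[1-O(1/K)].$$

Fix $U<\infty$ and $u\in[1,U]$. Constants below may depend on $U$ and $\rho$. Let the agent use the second rule with probability

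$$w=\frac{(u-1)p_0}{p_1-p_0},$$

and the uniform rule otherwise. For large $K$ we have $w\le1$, and the success probability is exactly $up_0$. Moreover,

$$\tilde u\equiv1+(K-1)w\le u+O(1/K).$$

If all boxes are empty, the output is uniform. Otherwise, an event of probability at most $K\lambda$, one lane has probability $\tilde u/K$ and the rest are equally likely. Mutual information is at most the mean relative entropy to any fixed output law, and we use the uniform law.

Write $\psi(u)=u\ln u-u+1$. Using $\ln x\le x-1$, and the fact that $\psi$ increases on $[1,\infty)$, the information cost of the step is at most

$$K\lambda\,d\!\left(\tfrac{\tilde u}K\Big\|\tfrac1K\right)\le\lambda\left[\psi(\tilde u)+\frac{(\tilde u-1)^2}{K-1}\right]\le p_0\psi(u)+O(\Delta/K).$$

Since $d(p\|p_0)=p_0\psi(p/p_0)+(1-p_0)\psi\big(\tfrac{1-p}{1-p_0}\big)$ and $\psi\ge0$, the cost is at most

$$d(up_0\|p_0)+O(\Delta/K).\tag{B1}$$

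**A fuel ledger.** Set $\sigma_0=s_0$. While $\sigma_k>\Delta$, put

$$\sigma_{k+1}=\min(\sigma_k+X_k,S)-\Delta .$$

At the first index $k^*$ with $\sigma_{k^*}\le\Delta$, stop and define $\hat T=k^*\Delta+\sigma_{k^*}$. This quantity is nondecreasing in each $X_k$.

A single meal at time $t_k+z$, with $0\le z\le\Delta$, leaves the true fuel at

$$s(t_{k+1})=\min\big(s(t_k)+1,\ S+z\big)-\Delta,\tag{B2}$$

and additional meals can only raise it. By induction, $s(t_k)\ge\sigma_k$ for $k\le k^*$. Hence $T\ge\hat T$.

Let $\hat Q$ be the law under which the $X_k$ are independent with mean $p_0$. To realize it, thin the blind forager's meals to rate $\lambda'/\Delta$, and let $X_k$ indicate a retained meal in step $k$. The same induction gives $\hat T\le T_0$.

Almost surely, the blind forager has finitely many meals before $T_0$, each taken at positive fuel. Also $\Delta\to0$ and $\lambda'/\Delta\to\rho$. So, with probability tending to one, these meals are all retained, fall in distinct steps, and are each taken at fuel above $2\Delta$. On that event, (B2) gives $s(t_k)-\sigma_k\le\Delta$ for $k\le k^*$. Then $s(t_{k^*})\le2\Delta$, so no further meal precedes death, and $T_0\le\hat T+\Delta$. Thus

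$$\hat T\le T_0,\qquad\hat T\to T_0\ \text{in probability}.\tag{B3}$$

**Tilting.** Let $f$ be bounded, nondecreasing and left-continuous. Define $\hat P$ by $d\hat P/d\hat Q\propto e^{f(\hat T)}$. Under $\hat P$, the conditional probability that $X_k=1$ is $u_kp_0$, where

$$u_k=\frac{\mathbb E_{\hat Q}[e^{f(\hat T)}\mid X_0,\dots,X_{k-1},\,X_k=1]}{\mathbb E_{\hat Q}[e^{f(\hat T)}\mid X_0,\dots,X_{k-1}]}.$$

Monotonicity gives $1\le u_k\le U\equiv e^{\sup f-\inf f}$.

Let the agent use $u=u_k$ for $k<k^*$, and choose uniformly afterwards at no cost. Its successes then have law $\hat P$. Summing (B1), with the chain rule and $k^*\Delta\le\hat T$, gives

$$\mathcal T\le D(\hat P\|\hat Q)+O\big(\mathbb E_{\hat P}[\hat T]/K\big).$$

The error term vanishes in the limit because $\mathbb E_{\hat P}[\hat T]\le UV_0$.

Let $P_0$ be the law of $T_0$, and define $P_f$ by $dP_f/dP_0\propto e^f$. By (B3), left-continuity and dominated convergence,

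$$\limsup\mathcal T\le D(P_f\|P_0),$$

$$\liminf\mathbb E[T]\ge\int t\,dP_f,\qquad\liminf\mathbb P(T>t)\ge P_f\big((t,\infty)\big).$$

**Proof of Theorem 2.** For $V\le V_0$, the blind forager suffices. Otherwise write $V=\Lambda'(\beta_V)$, using Proposition 3, and take $f(t)=\beta\min(t,L)$ with $\beta_V<\beta<\kappa$. As $L\to\infty$, the mean of $P_f$ tends to $\Lambda'(\beta)>V$, and $D(P_f\|P_0)$ tends to $\beta\Lambda'(\beta)-\Lambda(\beta)$. Letting $\delta\to0$, then $L\to\infty$, then $\beta\downarrow\beta_V$ proves the first claim.

For the second, take $f=c\,\mathbf 1_{(t,\infty)}$ with $c$ chosen so that $P_f((t,\infty))=p'\in(p,1)$. Then $D(P_f\|P_0)=d(p'\|q(t))$, and we let $p'\downarrow p$. ∎

## Appendix C: The lifetime of the blind forager

The fuel of the blind forager has generator

$$\mathcal Lg(s)=-g'(s)+\rho\,[g(\min(s+1,S))-g(s)].$$

We use Landau's theorem [19]: the Laplace transform of a positive measure is singular at the real point of its abscissa of convergence.

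**Finite tank.** For negative $\beta$, Eq. (7) is a case of the exit formula in Ref. [15]. We include a derivation. Set $W_\beta=0$ and $Z_\beta=1$ for negative arguments. Termwise differentiation gives $W_\beta'(z)=(\rho-\beta)W_\beta(z)-\rho W_\beta(z-1)$, with $W_\beta(0)=1$. Integrating shows that $Z_\beta$ satisfies the same delay equation for $z>0$.

Hence $g(s)=Z_\beta(S-s)$ obeys $\mathcal Lg=-\beta g$, and $e^{\beta t}g(s(t))$ is a martingale until death. For $\beta<0$, optional stopping gives

$$Z_\beta(S)\,\mathbb Ee^{\beta T_0}=Z_\beta(S-s_0).\tag{C1}$$

We next check that $0<\kappa<\infty$. A stretch of length $S$ without a meal is fatal, so $q(t)$ decays at least exponentially. Starting from a full tank, a meal in each consecutive interval of length $\min(1,S)/3$ ensures survival, so $q(t)$ decays at most exponentially.

The lifetime increases with $s_0$, and the tank fills with positive probability from any $s_0$. For $\beta\ge0$, the generating functions for $s_0$ and for $S$ are therefore within a constant factor of each other. In particular, they share the same $\kappa$.

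Since $Z_\beta(z)$ is entire in $\beta$, Eq. (C1) extends to all $\beta<\kappa$. For $s_0=S$ its right side is $1$, so $Z_\beta(S)$ has no zero below $\kappa$. Landau's theorem then forces $Z_\kappa(S)=0$. It follows that $\Lambda$ and $\Lambda'$ diverge as $\beta\uparrow\kappa$. Strict convexity of $\Lambda$ gives Eq. (8).

**Infinite tank.** The function $g=e^{\theta s}$ obeys $\mathcal Lg=-\beta g$ with

$$\beta=\theta-\rho(e^\theta-1).\tag{C2}$$

For $\theta<0$ we have $\beta<0$, and optional stopping gives $\Lambda(\beta)=s_0\theta$. The inverse function $\theta(\beta)$ is analytic up to a branch point at $\theta=\ln(1/\rho)$, where $\beta=\kappa_\infty$. By Landau's theorem, $\kappa=\kappa_\infty$ and the formula holds for all $\beta<\kappa_\infty$. Then $\Lambda'=s_0/(1-\rho e^\theta)$ diverges at $\kappa_\infty$, so Eq. (8) holds. Eliminating $\theta$ gives Eq. (9).

**Bounds on $\kappa$.** A finite tank can only shorten life, so $\kappa\ge\kappa_\infty$. For the upper bound, take $\theta=\alpha+i\omega$ with $\omega=\pi/S$ and $\rho e^\alpha\sin\omega=\omega$. Then (C2) is real:

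$$\beta=\ln\frac{\omega}{\rho\sin\omega}+\rho-\omega\cot\omega .$$

Let $g(s)=e^{\alpha s}\sin\omega s$. On $[S,S+1]$ we have $g\le0=g(S)$, so capping the jumps at $S$ gives $\mathcal Lg\ge-\beta g$ on $[0,S]$. Thus $e^{\beta t}g(s(t))$, stopped at death, is a submartingale. Since $g(0)=0$,

$$g(s_0)\le e^{\beta t}\,q(t)\max_{[0,S]}g .$$

Taking $0<s_0<S$ gives $\kappa\le\beta$, which is Eq. (11). ∎

## Appendix D: The noisy ballistic forager

Reveal $\Pi$ as the agent explores it. Always reveal the collection disc. While the agent is unlocked, reveal the sensor disc until a resource is found. At the moment of unlocking, do this by growing a disc about the agent until it meets the nearest resource.

The revealed region is a stopping set. By the strong Markov property of Poisson processes [20], the unrevealed part of $\Pi$ remains Poisson with intensity $\nu$. The only revealed resources are meals and *targets*, with at most one new target per lock.

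By (A1), meals that were never targets have conditional intensity at most $\rho$. Add fictitious meals at the complementary intensity. A simple point process with constant conditional intensity is Poisson [21], so the combined process is Poisson of rate $\rho$. It is therefore enough to show that, with probability tending to one, no target is eaten by time $t$.

Until a target is eaten, the number of locks is at most one plus the number of points of this Poisson process. So it suffices to treat the first $J$ locks, for arbitrary fixed $J$.

Let $A_j$ be the distance from the $j$th lock point to the nearest of the first $j$ target positions. Let $B_j$ be the distance from the ray chosen at that lock to those positions. Set both to infinity if the lock does not occur by time $t$, and put $B_0=\infty$. We show by induction that $A_j/r$ and $B_j/r$ tend to infinity in probability.

Fix $M$. The $j$th lock point lies on the previous ray, so it is at least $B_{j-1}$ from the earlier targets. A new target can be within $Mr$ in only two ways, since one that enters across the rim is at distance $R>Mr$.

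- It was already within $Mr$ when the agent unlocked, or at time $0$ for the first lock. This has probability at most $\pi M^2nr^2\le\pi M^2\delta$.
- It was born within $Mr$ of the agent. This has probability at most $\pi M^2n\gamma r^2t\le\pi M^2\rho\,\delta t$.

Hence $A_j/r\to\infty$ in probability.

Given everything revealed so far, the new heading has density at most $1/(2\pi\eta)$. For $M'>M$, a union bound over the targets gives

$$\mathbb P(B_j\le Mr)\le\mathbb P(A_j\le M'r)+\frac{j\arcsin(M/M')}{\pi\eta}.$$

Letting $\delta\to0$ and then $M'\to\infty$ completes the induction. Eating a target requires $B_j\le r$ for some $j$, which proves Proposition 5. ∎

## Appendix E: Finite sensor range

Fix $\zeta>0$ and an integer $J$, and let $\tau=\zeta\min(\lceil T/\zeta\rceil,J)$. This is a stopping time of the record, it takes finitely many values, and $\mathbb E_P\tau\le V+\zeta$. Write $N=\Pi(C^r_\tau)$ and $G=C^R_\tau\setminus C^r_\tau$. For $\theta_1,\theta_2\ge0$, define

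$$F=\theta_1N-(e^{\theta_1}-1)\,\nu(C^r_\tau)-\theta_2\,\Pi(G)+(1-e^{-\theta_2})\,\nu(G).$$

Under the scrambled law $Q$ of Appendix A, and given the record at time $\tau$, the count $\Pi(G)$ is Poisson with mean $\nu(G)$. So the exponential of the last two terms has conditional mean one. The exponential of the first two terms is the exponential martingale of the meal process, stopped at $\tau$. Thus $\mathbb E_Qe^F=1$.

Under $P$, the outputs depend only on resources that have been in range. The induction of Appendix A, now with radius $R$, shows that $\Pi$ outside $C^R_t$ is Poisson given the outputs and the resources in $C^R_t$. Hence $\Pi(C^R_t)-\nu(C^R_t)$ is a martingale, and

$$\mathbb E_P[N+\Pi(G)]=\mathbb E_P\,\nu(C^R_\tau)\le\pi nR^2+\rho_R(V+\zeta).\tag{E1}$$

Substituting the equality in (E1) into (A3), and using (A2), gives

$$\mathcal T\ge(\theta_1+\theta_2)\,\mathbb E_PN-(e^{\theta_1}-e^{-\theta_2})\,\mathbb E_P\nu(C^r_\tau)-(\theta_2-1+e^{-\theta_2})\,\mathbb E_P\nu(C^R_\tau).$$

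All three coefficients in parentheses are nonnegative. Bound the two measures using (A1), then let $J\to\infty$ and $\zeta\to0$. Equation (E1) gives $\bar N\le N_R$, and the last inequality becomes

$$\mathcal T\ge(\theta_1+\theta_2)\bar N-(e^{\theta_1}-e^{-\theta_2})N_r-(\theta_2-1+e^{-\theta_2})N_R .$$

Choose $e^{\theta_1}=\bar N/N_r$ and $e^{-\theta_2}=(N_R-\bar N)/(N_R-N_r)$, letting $\theta_2\to\infty$ if $\bar N=N_R$. Both parameters are nonnegative when $\bar N\ge N_r$. The right side then equals

$$\bar N\ln\frac{\bar N}{N_r}+(N_R-\bar N)\ln\frac{N_R-\bar N}{N_R-N_r},$$

which is Eq. (13). ∎
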